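\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,enumitem,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{polyrule}{Rule}

\newcommand{\G}{\mathcal{G}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\flip}{\operatorname{flip}}
\newcommand{\kd}[1]{\mathsf{#1}}

\title{Meta-kernelization for edge modification problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a hereditary class $\G$, the $\G$-\textsc{Editing} problem asks whether a graph can be brought into $\G$ by changing at most $k$ adjacencies. Polynomial kernels for this problem and for its completion and deletion variants have mostly been found one class at a time. After treating trivially perfect graphs, Dumas, Perez and Todinca asked how general the methods based on tree-like decompositions are. We show that a single reduction rule gives polynomial kernels for all three variants whenever $\G$ has bounded clique-width and is well-quasi-ordered with two labels. This covers every hereditary class of cographs, of bounded modular-width, or of bounded shrub-depth. The same rule works for every class of bounded linear clique-width with finitely many obstructions. The word ``linear'' cannot be removed: we construct a class of split graphs with bounded clique-width and finitely many obstructions whose editing and completion problems have no polynomial kernel, unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$. Under the same assumption, this refutes a conjecture of Bessy and Perez.
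\end{abstract}

\section*{Introduction}

A hereditary graph class $\G$ is described by its \emph{obstructions}, the minimal graphs outside $\G$. When they are finitely many, a bounded search tree decides in time $2^{O(k)}n^{O(1)}$ whether $k$ modifications suffice to reach $\G$~\cite{Cai96}. The next question is whether there is a \emph{polynomial kernel}, that is, a polynomial-time algorithm producing an equivalent instance of size $k^{O(1)}$. For vertex deletion the answer is always positive, by the sunflower lemma. Edge modification is harder, because changing a pair can create new obstructions, and repairs may then propagate through the graph. Kratsch and Wahlstr\"om~\cite{KW13} showed that this can rule out polynomial kernels, and it does so for most classes with a single obstruction~\cite{CC15,MS22}. Understanding which classes admit polynomial kernels is a central theme of the area~\cite{CDFG23}.

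\paragraph{Related work.}
Many positive results concern classes with a tree-like decomposition, such as cographs~\cite{GHPP13,CPT24}, threshold and chain graphs~\cite{DDLS22}, and $3$-leaf powers~\cite{BPP10}. For trivially perfect graphs, the $O(k^7)$ vertex bound of Drange and Pilipczuk~\cite{DP18} was lowered to $O(k^3)$ by Dumas, Perez and Todinca~\cite{DPT21}, and then to $O(k^2)$~\cite{DP23}. In each case the rules are designed for the class at hand. The general theorems that we are aware of restrict the input instead, for instance to bounded genus~\cite{BFL16} or bounded degree~\cite{ASS17,DDS16}.

The analysis of~\cite{DPT21} marks the affected vertices in a decomposition of the edited graph and studies the parts that remain. That paper ends by asking how far this approach extends, in particular among subclasses of chordal graphs. Bessy and Perez~\cite{BP13} conjectured that completion has a polynomial kernel for every class obtained from chordal graphs by forbidding finitely many further induced subgraphs. A generic algorithm for edge modification into such classes is proposed as a goal in~\cite{DPRT22}.

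\paragraph{Our contribution.}
A class is \emph{$2$-wqo} if its graphs, with arbitrary sets of marked vertices, are well-quasi-ordered by the induced subgraph relation (see Section~\ref{sec:prelim}). We prove two meta-theorems, neither of which restricts the input graph.

\begin{theorem}\label{thm:wqo}
Let $\G$ be a hereditary $2$-wqo class of bounded clique-width. Then $\G$-\textsc{Editing}, $\G$-\textsc{Completion} and $\G$-\textsc{Deletion} admit polynomial kernels.
\end{theorem}

\begin{theorem}\label{thm:linear}
The same holds for every hereditary class of bounded linear clique-width with finitely many obstructions.
\end{theorem}

Theorem~\ref{thm:wqo} applies to \emph{every} hereditary class of cographs. Cluster, threshold and trivially perfect graphs are three such classes. Further examples are given in Corollary~\ref{cor:examples}. Both theorems use the same deterministic rule, which needs only the size of the largest obstruction and computes no decomposition. The degree of the polynomial depends on $\G$ and is large, so we do not improve the bounds known for individual classes.

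Our last result shows that a tree-like decomposition and finitely many obstructions are not enough, even for chordal classes. In particular the conjecture of Bessy and Perez fails, unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$.

\begin{theorem}\label{thm:lower}
There is a hereditary class $\Sp$ of split graphs, with bounded clique-width and finitely many obstructions, such that neither $\Sp$-\textsc{Editing} nor $\Sp$-\textsc{Completion} admits a polynomial kernel unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$. The same holds for deletion into the class of complements of the graphs of $\Sp$.
\end{theorem}

\paragraph{Outline.}
Section~\ref{sec:prelim} contains the definitions. Section~\ref{sec:rule} presents the rule and proves that it is safe for any finite set of obstructions. We bound the size of its output in Section~\ref{sec:size} and deduce Theorems~\ref{thm:wqo} and~\ref{thm:linear} in Section~\ref{sec:variants}. Theorem~\ref{thm:lower} is proved in Section~\ref{sec:lower}.

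\section{Preliminaries}\label{sec:prelim}

Graphs are finite, simple and undirected. For a graph $G=(V,E)$ and a set $F$ of pairs of vertices, let $G\triangle F=(V,E\triangle F)$. We call $F$ a \emph{$k$-edition} of $G$ if $|F|\le k$ and $G\triangle F\in\G$. A vertex is \emph{affected} if it lies in a pair of $F$.

\begin{center}
\fbox{\begin{minipage}{0.92\linewidth}
\centerline{\underline{$\G$-\textsc{Editing}}}
\textbf{Input:} a graph $G$ and a parameter $k\in\mathbb N$.\\
\textbf{Question:} does $G$ have a $k$-edition?
\end{minipage}}
\end{center}

The \textsc{Completion} variant requires $F\cap E=\emptyset$, and the \textsc{Deletion} variant requires $F\subseteq E$. We may assume $k\ge1$. Hidden constants depend on $\G$.

\paragraph{Well-quasi-ordering.}
A \emph{marked graph} is a graph with a distinguished set of vertices. An embedding of marked graphs is an isomorphism onto an induced subgraph that preserves being marked and being unmarked. A class $\G$ is \emph{$2$-wqo} if, in every infinite sequence of marked graphs from $\G$, some term embeds into a later one. By Ramsey's theorem there is then an infinite subsequence in which each term embeds into the next. The following fact is standard, see~\cite{DRT10}.

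\begin{lemma}\label{lem:finite}
A hereditary $2$-wqo class has finitely many obstructions.
\end{lemma}
\begin{proof}
From each obstruction delete a vertex and mark its neighbours. An embedding between two of these marked graphs extends to the obstructions, which are therefore isomorphic by minimality.
\end{proof}

\paragraph{Width.}
For disjoint $A,B\subseteq V$, let $\rk(A,B)$ be the rank over $\mathbb F_2$ of the $A\times B$ adjacency matrix. The \emph{cut-rank} $\rho(Q)=\rk(Q,V\setminus Q)$ is symmetric and submodular, and it changes by at most one when a vertex is added to $Q$. The vertices of $Q$ have at most $2^{\rho(Q)}$ different neighbourhoods outside $Q$.

A \emph{decomposition of width $w$} is a rooted binary tree with leaf set $V$ such that $\rho(V_x)\le w$ for each node $x$, where $V_x$ is the set of leaves below $x$. Graphs of bounded clique-width have decompositions of bounded width~\cite{OS06}. Likewise, graphs of bounded linear clique-width have a vertex ordering whose prefixes have bounded cut-rank. These are the only properties of the two parameters used for our upper bounds.

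A \emph{piece} is a non-empty set of the form $V_x$, or $V_x\setminus V_y$ with $y$ below $x$. Its cut-rank is at most $2w$. Pieces play the role of the modules and combs of~\cite{DPT21}, and they arise in the same way.

\begin{lemma}\label{lem:pieces}
If $P$ is a piece and $Z\subseteq P$, then $P\setminus Z$ can be partitioned into at most $2|Z|+1$ pieces.
\end{lemma}
\begin{proof}
Let $A=Z$ if $P=V_x$, and $A=Z\cup\{y\}$ if $P=V_x\setminus V_y$. We may assume $A\ne\emptyset$. The set $A$ is an antichain, and its closure $A'$ under least common ancestors has $2|A|-1$ nodes. For $a\in A'$, let $\hat a$ be the child towards $a$ of the nearest proper ancestor of $a$ in $A'$, or $\hat a=x$ if there is no such ancestor. Both children of a node of $A'\setminus A$ are of the form $\hat a$. Hence the non-empty sets $V_{\hat a}\setminus V_a$ partition $P\setminus Z$.
\end{proof}

\section{Kernelization algorithm}\label{sec:rule}

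In this section $\G$ is any hereditary class whose obstructions have at most $d$ vertices, and $(G=(V,E),k)$ is an instance. The algorithm grows a set of vertices that a minimal solution may affect. It examines all the ways of extending a few of these vertices to a subgraph on at most $d$ vertices. If an extension has many disjoint occurrences, no solution can touch them all, and it suffices to keep $2k+1$ of them. Otherwise a small set meets all the occurrences, and we add it. We choose this set by linear programming, which keeps useless vertices out (Lemma~\ref{lem:replace}).

\subsection{The reduction rule}

Let $X,S\subseteq V$ be disjoint, with $S\neq\emptyset$ and $|X|+|S|\le d$. Let $\C(X,S)$ be the family of all $S'\subseteq V\setminus X$ such that some isomorphism from $G[X\cup S]$ to $G[X\cup S']$ fixes $X$ pointwise. We call it a \emph{family over $X$}. There are $O(1)$ distinct families over each $X$.

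For each family, fix an optimal fractional transversal: a function $\xi:V\to\mathbb R_{\ge0}$ that minimizes $\xi(V)=\sum_v\xi(v)$ subject to $\xi(S')\ge1$ for all members $S'$.
\begin{itemize}
\item If $\xi(V)\le 2kd$, the family is \emph{scarce}. Its \emph{heavy} vertices are those with $\xi(v)\ge1/d$. Every member contains a heavy vertex.
\item Otherwise the family is \emph{abundant}. The union of a maximal collection of disjoint members is a transversal, so the collection has at least $2k+1$ members. Fix $2k+1$ of them and call them the \emph{witnesses} of the family.
\end{itemize}
Let $Y_0=\emptyset$. Obtain $Y_{i+1}$ from $Y_i$ by adding the heavy vertices of all scarce families over subsets of $Y_i$. Let $Y=Y_{d(k+1)}$.

\begin{polyrule}\label{rule}
Keep $Y$ and the witnesses of all abundant families over subsets of $Y$. Delete every other vertex.
\end{polyrule}

The rule is applied once, and it takes polynomial time. Its output $G'$ satisfies
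\begin{equation}\label{eq:size}
|V(G')|=O\bigl(k\,(|Y|+1)^d\bigr).
\end{equation}

\begin{lemma}\label{lem:safe}
Every $k$-edition of $G$ contains a $k$-edition of $G'$, and every $k$-edition of $G'$ contains a $k$-edition of $G$.
\end{lemma}
\begin{proof}
The first statement follows from heredity. Let $F'$ be a $k$-edition of $G'$, and let $F_j$ consist of its pairs inside $Y_{jd}$. Since $F_0\subseteq\dots\subseteq F_{k+1}$ and $|F'|\le k$, we have $F_j=F_{j+1}$ for some $j\le k$. We claim that $F_j$ is a $k$-edition of $G$.

Suppose that $W$ induces an obstruction in $G\triangle F_j$. The sets $F'$ and $F_j$ agree inside $Y_{(j+1)d}$, so $W\not\subseteq Y_{(j+1)d}$. Thus $|W\cap Y_{(j+1)d}|<d$, and there is an $i$ with $jd\le i<(j+1)d$ and $W\cap Y_i=W\cap Y_{i+1}$. Call this set $X$, and let $S=W\setminus X$.

The set $S$ is non-empty and avoids $Y_{i+1}$, so $\C(X,S)$ is abundant. One of its witnesses, say $S'$, has no vertex affected by $F'$. No vertex of $S$ is affected by $F_j$, and $F'$ and $F_j$ agree inside $X$. Hence $(G'\triangle F')[X\cup S']$ is isomorphic to the obstruction $(G\triangle F_j)[W]$, a contradiction.
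\end{proof}

\subsection{Replaceable vertices}

From now on let $N=4k^2d^3+1$.

\begin{definition}
Let $S,S'\subseteq Q\subseteq V$. The set $S'$ is a \emph{$Q$-copy} of $S$ if there is an isomorphism from $G[S]$ to $G[S']$ that preserves the neighbourhood outside $Q$ of each vertex. A vertex $b$ is \emph{replaceable over} $U\subseteq V$ if, for every set $W\ni b$ of at most $d$ vertices, there is a set $Q$ with $b\in Q\subseteq V\setminus U$ such that $W\cap Q$ has $N$ pairwise disjoint $Q$-copies.
\end{definition}

\begin{lemma}\label{lem:replace}
A vertex that is replaceable over $Y_i$ does not belong to $Y_{i+1}$.
\end{lemma}
\begin{proof}
Such a vertex $b$ is not in $Y_i$. Suppose that it is heavy for a scarce family over $X\subseteq Y_i$, with fractional transversal $\xi$ of value $\nu\le2kd$. Let $S\ni b$ be a member. Take $Q$ for $W=S$, and let $S_1,\dots,S_N$ be disjoint $Q$-copies of $S\cap Q$. As $Q$ avoids $X$, each set $(S\setminus Q)\cup S_j$ is a member. Some $S_j$ has weight at most $\nu/N$, so
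\[
\xi(S\setminus\{b\})\ \ge\ \xi(S\setminus Q)\ \ge\ 1-\nu/N .
\]
We may therefore set $\xi(b)$ to zero and divide the other values by $1-\nu/N$. This gives a fractional transversal of value at most $(\nu-1/d)/(1-\nu/N)$. That is less than $\nu$ because $\nu^2/N<1/d$, contradicting optimality.
\end{proof}

\section{Bounding the size of a reduced instance}\label{sec:size}

Assume that $G$ has a $k$-edition $F$, and let $H=G\triangle F\in\G$. We prove that $|Y|=k^{O(1)}$ under the hypotheses of either theorem. We can work in $H$: if $Q$ contains no affected vertex, then $Q$-copies are the same in $G$ and in $H$.

\subsection{Well-quasi-ordered classes}

Let $\G$ be hereditary and $2$-wqo, with decompositions of width $w$. By Lemma~\ref{lem:finite}, the constant $d$ exists. Call a set $Q$ \emph{rich} if each of its non-empty subsets of size at most $d$ has $N$ disjoint $Q$-copies. We will cover all but $k^{O(1)}$ vertices with rich sets.

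Let $\tau$ be a constant such that, whenever $\rho(Q)\le2w$, the non-empty subsets of $Q$ of size at most $d$ fall into at most $\tau$ classes of $Q$-copies. Given a piece $P$, take a maximal collection of disjoint members in each class that does not have $N$ disjoint members. Let $Z(P)$ be the union of all these sets. Then $|Z(P)|\le\tau dN$, and
\begin{equation}\label{eq:Z}
\text{every non-empty $S\subseteq P\setminus Z(P)$ with $|S|\le d$ has $N$ disjoint $P$-copies.}
\end{equation}

We remove $Z(P)$, split the rest into pieces, and repeat. A smaller piece has more vertices outside it, and these may distinguish subsets that used to be copies. On a long path this goes on for an unbounded number of steps. We show that in a $2$-wqo class a constant number of steps is enough. The reason is that connectivity, measured by
\[
\kappa_H(A,B)=\min\{\rho(Q): A\subseteq Q\subseteq V(H)\setminus B\},
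\]
is always certified by a subgraph of bounded size.

\begin{lemma}\label{lem:witness}
For every $r$ there is a constant $c_r$ with the following property. If $H\in\G$ and $\kappa_H(A,B)=r$, then there is a set $U$ of at most $c_r$ vertices with $\kappa_{H[U]}(A\cap U,B\cap U)\ge r$.
\end{lemma}
\begin{proof}
We first shrink $A$ and $B$, as is usual for matroid connectivity~\cite{GGW07}. On subsets of $V(H)\setminus B$, the function $\kappa_H(\cdot,B)$ is monotone and submodular, vanishes on $\emptyset$, and grows by at most one with each vertex. It is thus the rank function of a matroid, and we can replace $A$ by a basis of $A$. We then do the same for $B$. So we may assume $|A|=|B|=r$.

Call $(H,A,B)$ \emph{minimal} if no proper induced subgraph containing $A\cup B$ has $\kappa(A,B)\ge r$. It suffices to bound the order of minimal triples with $H\in\G$. Suppose that there are minimal triples $(H_i,A_i,B_i)$ of strictly increasing order, and mark $A_i\cup B_i$. After passing to a subsequence, each marked graph embeds into the next. The composed embedding of $H_1$ into $H_i$ maps $A_1\cup B_1$ onto $A_i\cup B_i$. The preimage of $A_i$ takes finitely many values, so it is the same for two indices $i<j$. The embedding of $H_i$ into $H_j$ then maps $A_i$ onto $A_j$ and $B_i$ onto $B_j$. This contradicts the minimality of $(H_j,A_j,B_j)$.
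\end{proof}

\begin{lemma}\label{lem:chain}
There is a constant $L$, independent of $k$, with the following property. If $P_0,\dots,P_L$ are pieces of $H\in\G$ with $P_{i+1}\subseteq P_i\setminus Z(P_i)$ for all $i<L$, then there is a rich set $Q$ with $P_L\subseteq Q\subseteq P_0$.
\end{lemma}
\begin{proof}
Let $c=\max_{r\le2w}c_r$ and $M=(c+1)\tau$. Colour each pair $i<j$ by $\kappa_H(P_j,V\setminus P_i)\in\{0,\dots,2w\}$. If $L$ is large enough, Ramsey's theorem gives indices $i_0<\dots<i_{2M+1}$ all of whose pairs have the same colour $r$. For $0\le s\le M$, choose $Q_s$ with
\[
P_{i_{2s+1}}\subseteq Q_s\subseteq P_{i_{2s}}\qquad\text{and}\qquad\rho(Q_s)=r .
\]
These sets form a decreasing chain. Apply Lemma~\ref{lem:witness} to $A=P_{i_{2M+1}}$ and $B=V\setminus P_{i_0}$, obtaining $U$. Since $|U|\le c$, there is an $a\le M-\tau$ such that $U$ avoids $Q_a\setminus Q_{a+\tau}$. The set $U\cap Q_a=U\cap Q_{a+\tau}$ contains $A\cap U$ and avoids $B$. Therefore, for $a\le s\le a+\tau$,
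\[
r\ \le\ \rk(U\cap Q_{a+\tau},\,U\setminus Q_a)\ \le\ \rk(Q_s,V\setminus Q_a)\ \le\ \rho(Q_s)=r .
\]
So the columns indexed by $V\setminus Q_a$ span all the columns of the $Q_s\times(V\setminus Q_s)$ adjacency matrix. Two vertices of $Q_s$ with the same neighbours outside $Q_a$ thus have the same neighbours outside $Q_s$. In particular,
\begin{equation}\label{eq:copies}
\text{subsets of $Q_s$ that are $Q_a$-copies of each other are also $Q_s$-copies.}
\end{equation}

The number of classes of $Q_a$-copies represented inside $Q_s$ lies between $1$ and $\tau$ and does not increase with $s$. Hence, for some $s$ with $a\le s<a+\tau$, the same classes are represented in $Q_s$ and in $Q_{s+1}$. We claim that $Q_s$ is rich.

Let $P=P_{i_{2s+1}}$, so that $Q_{s+1}\subseteq P\setminus Z(P)$ and $P\subseteq Q_s$. A non-empty $S\subseteq Q_s$ with $|S|\le d$ has a $Q_a$-copy $S'\subseteq Q_{s+1}$. By~\eqref{eq:Z}, $S'$ has $N$ disjoint $P$-copies. They lie in $Q_s$, and they are $Q_a$-copies of $S$ because $P\subseteq Q_a$. By~\eqref{eq:copies} they are $Q_s$-copies of $S$.
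\end{proof}

\begin{lemma}\label{lem:sizewqo}
Under the hypotheses of Theorem~\ref{thm:wqo}, $|Y|=O(k^{2L+1})$.
\end{lemma}
\begin{proof}
Fix a decomposition of $H$ of width $w$. By Lemma~\ref{lem:pieces}, the unaffected vertices can be partitioned into at most $4k+1$ pieces, which form generation $0$. Generation $i+1$ is obtained by partitioning $P\setminus Z(P)$ into $O(N)$ pieces, for each piece $P$ of generation $i$. The number of vertices lying in no piece of generation $L$ is $O(kN^L)=O(k^{2L+1})$. By Lemma~\ref{lem:chain}, every piece of generation $L$ lies in a rich set of $H$ without affected vertices. This set is also rich in $G$.

So the set $Y^*$ of vertices that belong to no rich set of $G$ has size $O(k^{2L+1})$. Rich sets avoid $Y^*$, hence every vertex outside $Y^*$ is replaceable over every subset of $Y^*$. By Lemma~\ref{lem:replace} and induction, $Y_i\subseteq Y^*$ for all $i$.
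\end{proof}

\subsection{Classes of bounded linear clique-width}

These classes may contain long paths, so the sets $Y_i$ need not stay in a set of size bounded in $k$ alone. We show that they grow polynomially in $i$ and $k$. We use factorization forests, which Lopez~\cite{Lop25} has applied to linear clique-width in the study of well-quasi-ordering.

\begin{lemma}[Simon~\cite{Sim90}]\label{lem:simon}
Let $\varphi$ be a morphism from the non-empty words over an alphabet to a finite semigroup. There is a constant $h$ such that every non-empty word is the sequence of leaves of an ordered tree of height at most $h$ with the following property. If a node has more than two children, then $\varphi$ maps the words below these children to one and the same idempotent.
\end{lemma}

\begin{lemma}\label{lem:sizelinear}
Under the hypotheses of Theorem~\ref{thm:linear}, $|Y|=k^{O(1)}$.
\end{lemma}
\begin{proof}
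Order $V$ as $v_1,\dots,v_n$ so that all prefixes have bounded cut-rank in $H$. Label the vertices of each prefix according to their neighbourhoods outside it, using a fixed finite label set $\Lambda$. Then $H$ is described by a word whose $p$-th letter is a triple $(A_p,f_p,\ell_p)$. This letter joins $v_p$ to the earlier vertices with label in $A_p\subseteq\Lambda$, relabels the earlier vertices by $f_p:\Lambda\to\Lambda$, and gives $v_p$ the label $\ell_p$.

We identify factors of the word with intervals of vertices. For a factor $I$, let $f_I$ be the composition of its relabellings. For $v\in I$, let $\mathrm{out}_I(v)$ be the label of $v$ at the end of $I$. Let $\mathrm{in}_I(v)$ be the set of labels $a$ such that a vertex with label $a$ at the start of $I$ gets joined to $v$. These two values determine the neighbours of $v$ outside $I$. The \emph{type} of $I$ consists of $f_I$ and the set of isomorphism classes of its induced subgraphs on at most $d$ vertices, decorated with $\mathrm{in}_I$ and $\mathrm{out}_I$. This definition makes sense for any word of triples.

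In a concatenation $IJ$, vertices $u\in I$ and $v\in J$ are adjacent exactly when $\mathrm{out}_I(u)\in\mathrm{in}_J(v)$. Their decorations become
\begin{equation}\label{eq:concat}
\bigl(\mathrm{in}_I(u),\,f_J(\mathrm{out}_I(u))\bigr)\qquad\text{and}\qquad\bigl(f_I^{-1}(\mathrm{in}_J(v)),\,\mathrm{out}_J(v)\bigr).
\end{equation}
So the types of $I$ and $J$ determine that of $IJ$, and types form a finite semigroup. Take the tree given by Lemma~\ref{lem:simon}. Call a child of a node \emph{special} if it is the first child, the last child, or contains an affected vertex. Distances between siblings are measured in their left-to-right order.

Let $D=N+d$. Let $Z_i$ be the set of vertices $b$ such that, at every node above $b$, the child containing $b$ is at distance at most $iD$ from a special child. All affected vertices are in $Z_0$, and
\[
|Z_i|\le\bigl((2k+2)(2iD+1)\bigr)^h .
\]
We show that every $b\notin Z_{i+1}$ is replaceable over $Z_i$. Lemma~\ref{lem:replace} then gives $Y_i\subseteq Z_i$ by induction, and hence $|Y|=O(k^{4h})$.

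There is a node with children $I_1,I_2,\dots$ such that $b\in I_j$ and $I_j$ is at distance more than $(i+1)D$ from every special child. The children $I_{j-D},\dots,I_{j+D}$ therefore exist, avoid $Z_i$, and have the same idempotent type $e$. Let $W\ni b$ with $|W|\le d$. Choose $\alpha\in[j-d,j-1]$ and $\omega\in[j+N,j+D]$ such that $I_\alpha$ and $I_\omega$ avoid $W$. Put $Q=I_\alpha\cdots I_\omega$ and $J=I_{\alpha+1}\cdots I_{\omega-1}$, so that $W\cap Q\subseteq J$.

Let $\alpha<s<\omega$. Both $J$ and $I_s$ have type $e$. So some $S_s\subseteq I_s$, decorated relative to $I_s$, is isomorphic to $W\cap Q$ decorated relative to $J$. The parts of $Q$ before and after $J$, and those before and after $I_s$, all have type $e$. By~\eqref{eq:concat}, the isomorphism also preserves the decorations relative to $Q$. The sets $S_s$ are thus at least $N$ disjoint $Q$-copies of $W\cap Q$ in $H$. As $Q$ has no affected vertex, they are $Q$-copies in $G$ as well.
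\end{proof}

\section{Kernels for editing, completion and deletion}\label{sec:variants}

\begin{proof}[Proof of Theorems~\ref{thm:wqo} and~\ref{thm:linear}]
Apply Rule~\ref{rule}. By~\eqref{eq:size} and Lemma~\ref{lem:sizewqo} or~\ref{lem:sizelinear}, there is a constant $c$ such that $|V(G')|\le ck^c$ whenever $G$ has a $k$-edition. If this bound fails, the answer is negative for all three problems, and we return an obstruction with parameter $0$. Otherwise we return $(G',k)$. A subset of a set of additions consists of additions, and likewise for deletions. So Lemma~\ref{lem:safe} shows that $(G',k)$ is equivalent to $(G,k)$ for each problem.
\end{proof}

By Lemma~\ref{lem:safe}, $G$ and $G'$ even have the same inclusion-minimal $k$-editions, so $G'$ is a full kernel in the sense of Damaschke~\cite{Dam06}. The theorems therefore remain true with separate budgets for additions and deletions, or with a list of pairs that may not be modified.

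For a fixed finite set of colours, the \emph{coloured cographs} are the coloured graphs built from single vertices by the following operation. Take the disjoint union of two graphs, choose a symmetric relation on the colours, and add all edges between the two graphs whose ends have related colours. A \emph{$\mu$-partite cograph} is the underlying graph of a coloured cograph with $\mu$ colours. These graphs form a hereditary class of bounded clique-width. By Kruskal's theorem, coloured cographs are well-quasi-ordered by colour-preserving embeddings~\cite{GHNOO19}. Marks can be encoded by doubling the colours, so $\mu$-partite cographs are $2$-wqo. Every class of bounded shrub-depth consists of $\mu$-partite cographs for some $\mu$~\cite{GHNOO19}. Classes of bounded modular-width have bounded clique-width and are $2$-wqo, since they contain finitely many prime graphs~\cite{AL15}. Theorem~\ref{thm:wqo} now gives the following.

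\begin{corollary}\label{cor:examples}
Editing, completion and deletion admit polynomial kernels for every hereditary class of $\mu$-partite cographs (with $\mu$ fixed), of bounded shrub-depth, or of bounded modular-width. In particular this holds for every hereditary class of cographs.
\end{corollary}

\section{A class of split graphs without polynomial kernels}\label{sec:lower}

As in~\cite{KW13}, we let modifications propagate down a binary tree in order to select one instance among many. The difficulty is to allow such trees while bounding the clique-width with finitely many obstructions, since a subdivided grid looks locally like a tree. We orient the tree by colouring its levels cyclically, so that having a unique parent becomes a local condition. We then encode the colours in the adjacencies.

We need two more facts on coloured cographs with a fixed colour set. They have finitely many coloured obstructions, by the argument of Lemma~\ref{lem:finite}. Their induced paths have bounded length, because paths with marked ends form an antichain.

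\subsection{The class}

Let $q$ be a large even constant. A \emph{colour} consists of a \emph{level} in $\mathbb Z_q$ and one of ten \emph{kinds}, so there are $\mu=10q$ colours. The kinds $\kd t,\kd y,\kd u,\kd r,\kd b$ are even, and the kinds $\kd x,\kd z,\kd p,\kd v,\kd g$ are odd. The \emph{side} of a colour is the sum modulo $2$ of its level and the parity of its kind. We write $\kd t_i$ for the colour of kind $\kd t$ and level $i$. Colours and vertices of kind $\kd t$ are called \emph{tree} colours and vertices, and the others are \emph{gadget} colours and vertices.

We fix a symmetric function $\beta$ from pairs of colours to $\{0,1\}$. It is $1$ on pairs from side $0$, and $0$ on pairs from side $1$. On two gadget colours of opposite sides, it is $1$ exactly when the kinds are $\kd p$ and $\kd b$. The remaining values are chosen so that the following holds.
\begin{itemize}
\item[$(*)$] For all colours $c\ne c'$ there is a level $j$, at distance at least two from the levels of both, with $\beta(c,\kd t_j)\neq\beta(c',\kd t_j)$.
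\end{itemize}
A random choice works for large $q$. Indeed, for given $c,c'$, at least $q/2-6$ of the eligible colours $\kd t_j$ are on the side opposite to $c$, and each succeeds independently with probability $1/2$.

For a coloured graph $\Gamma$, let $\flip(\Gamma)$ be the uncoloured graph obtained by reversing the adjacency of every pair whose colours have $\beta=1$. Two vertices of $\Gamma$ are \emph{twins} if they have the same colour and the same open neighbourhood. A \emph{parent} of a tree vertex of level $i$ is a neighbour of colour $\kd t_{i-1}$, and \emph{child} is the converse relation. A \emph{switch} at a tree vertex $t$ consists of vertices $x,y,z$ of kinds $\kd x,\kd y,\kd z$ such that $tx$, $tz$ and $zy$ are edges. It is \emph{on} if $xy$ is an edge, and \emph{off} otherwise. A tree vertex is \emph{selected} if it has a switch that is on.

\begin{definition}\label{def:valid}
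A coloured graph is \emph{valid} if it satisfies the following conditions.
\begin{enumerate}[label=\textup{(V\arabic*)},leftmargin=*]
\item Every edge joins opposite sides. An edge between tree vertices joins consecutive levels, and every other edge lies within a level.
\item Each level induces a coloured cograph, possibly empty.
\item The parents of a tree vertex are twins. So are the tree vertices adjacent to any one component of the subgraph induced by the gadget vertices.
\item The children of a selected vertex do not have two off switches with different $\kd x$-vertices.
\item If $p$ is a $\kd p$-neighbour of a selected vertex, then all $\kd b$-neighbours of $p$ have the same $\kd g$-neighbours.
\item Let $p,p'$ be $\kd p$-neighbours of a selected vertex, possibly equal, with a common $\kd b$-neighbour. If $p'uvr$ is a path with $u,v,r$ of kinds $\kd u,\kd v,\kd r$, then $pr$ is an edge.
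\end{enumerate}
We let $\Sp=\{\flip(\Gamma):\Gamma\text{ is valid}\}$.
\end{definition}

Validity is preserved by induced subgraphs and by disjoint unions. By the two facts above, every invalid graph has an invalid induced subgraph on at most $d_0$ vertices, for some constant $d_0\ge2$. By (V1), the graphs of $\Sp$ are split. A colouring $\chi$ of a graph $G$ determines a unique coloured graph $G^\chi$ with $\flip(G^\chi)=G$. We call $\chi$ valid if $G^\chi$ is valid.

\begin{lemma}\label{lem:width}
The class $\Sp$ has bounded clique-width. Moreover, if $\Gamma$ is valid and $\flip(\Gamma)$ is not a $\mu$-partite cograph, then some connected set of tree vertices of $\Gamma$ meets all levels.
\end{lemma}
\begin{proof}
Keep one vertex from each class of twins of $\Gamma$. By (V3), each tree vertex now has at most one parent, so each component of the tree vertices has at most one cycle. Also, each gadget component has at most one neighbour outside it. Every block is therefore an edge, a cycle, or contained in a level, and has bounded clique-width by (V2). Bounded clique-width is preserved by gluing blocks at cut vertices, by adding twins, and by a bounded number of complementations within or between vertex sets~\cite{KLM09}. This proves the first statement.

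Suppose that no component of the tree vertices meets all levels. Then each component is a rooted tree in which the level determines the depth. Consider a tree vertex $t$ of level $i$. Together with its gadget components it induces a coloured cograph. We attach to it the union of the graphs below its children, using the relation $\{\kd t_i,\kd t_{i+1}\}$. By induction, and after restoring twins, $\Gamma$ is a coloured cograph. Adding $\beta$ modulo $2$ to the relation used at each step shows that $\flip(\Gamma)$ is a $\mu$-partite cograph.
\end{proof}

Conditions (V1) and $(*)$ have the following consequence.
\begin{itemize}
\item[$(**)$] Suppose that a valid colouring of $G$ uses all tree colours on a set $R$. Then the colour of any $v\notin R$ is determined by the colouring of $R$ and by $N_G(v)\cap R$.
\end{itemize}

\begin{lemma}\label{lem:obstructions}
The class $\Sp$ has finitely many obstructions.
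\end{lemma}
\begin{proof}
The obstructions that are $\mu$-partite cographs form an antichain, so they are finitely many. Let $G$ be any other obstruction. By Lemma~\ref{lem:finite}, there is a set $R$ of bounded size such that $G[R]$ is not a $\mu$-partite cograph.

Let $\chi$ be a valid colouring of $G[R]$. By Lemma~\ref{lem:width} and $(**)$, it has at most one valid extension to $R\cup\{v\}$ for each $v\notin R$. If it has none for some $v$, let $W_\chi=\{v\}$. Otherwise these extensions define a colouring of $G$. That colouring is invalid, and we let $W_\chi$ be a set of at most $d_0$ vertices on which it is invalid. In both cases $\chi$ has no valid extension to $R\cup W_\chi$. Hence $R\cup\bigcup_\chi W_\chi$ induces a graph of bounded size outside $\Sp$. By minimality this graph is $G$.
\end{proof}

A graph may have several valid colourings. The next lemma lets us reason with the intended one.

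\begin{lemma}\label{lem:rigid}
There is a valid graph $\Gamma_0$ such that, for every coloured graph $\Gamma$, we have $\flip(\Gamma_0\sqcup\Gamma)\in\Sp$ if and only if $\Gamma$ is valid.
\end{lemma}
\begin{proof}
Let $\Pi$ be a path coloured $\kd t_0,\kd t_1,\dots$ cyclically, long enough not to be a $\mu^2$-partite cograph. Then $\flip(\Pi)$ is not a $\mu$-partite cograph, since otherwise we could undo the flip using the product of the two colourings. Let $\Gamma_0$ be the disjoint union of two copies $\Pi_1,\Pi_2$ of $\Pi$ and of four copies of every valid graph on at most $d_0$ vertices. If $\Gamma$ is valid, then so is $\Gamma_0\sqcup\Gamma$.

Conversely, let $\chi$ be a valid colouring of $G=\flip(\Gamma_0\sqcup\Gamma)$. By Lemma~\ref{lem:width}, it uses all tree colours on $\Pi_1$. Vertices outside $\Pi_1$ with the same original colour $c$ have the same $G$-neighbours in $\Pi_1$. By $(**)$ they receive the same colour, which we call $\pi(c)$. Call a pair of colours $c,e$ \emph{reversed} if $\beta(c,e)\ne\beta(\pi(c),\pi(e))$. Let $\Phi$ be the operation on coloured graphs that changes the adjacencies of all reversed pairs and then recolours by $\pi$. Outside $\Pi_1$, the graph $G^\chi$ is the image of the original graph under $\Phi$.

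We claim that $c,e$ is not reversed when $\pi(e)$ is a tree colour. Every colour occurs in some valid graph consisting of one edge. Choose vertices $c_1,c_2$ of colour $c$ and $e_1,e_2$ of colour $e$ in four different such components of $\Gamma_0$. In $G^\chi$, the original neighbour of $c_1$ still distinguishes $c_1$ from $c_2$, so they are not twins. Neither are $e_1,e_2$. If $c,e$ were reversed, all four pairs $c_ie_j$ would be edges of $G^\chi$. This contradicts (V1) or (V3), and proves the claim.

By Lemma~\ref{lem:width}, $\Pi_2$ contains at least $q$ vertices that form a connected set of tree vertices of $G^\chi$. By the claim they form a subpath of $\Pi_2$, so their original colours include every $\kd t_j$. Thus each $\pi(\kd t_j)$ is a tree colour, and $\beta(\pi(c),\pi(\kd t_j))=\beta(c,\kd t_j)$ for all $c$ and $j$. By $(*)$, $\pi$ is injective.

It follows that $\Phi$ permutes the finitely many coloured graphs on at most $d_0$ vertices. It maps valid ones to valid ones, since they all occur in $\Gamma_0$ outside $\Pi_1$. Hence it maps invalid ones to invalid ones. As $\Phi(\Gamma)$ is valid, $\Gamma$ has no invalid induced subgraph on at most $d_0$ vertices, so it is valid.
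\end{proof}

\subsection{The composition}

Consider the following packing problem. We are given positive integers $m,s,a_1,\dots,a_n$ in unary, with $\sum_ja_j=ms$. We must decide whether the \emph{items} $a_j$ can be partitioned into $m$ \emph{bins} of sum $s$. This problem contains \textsc{3-Partition} and is NP-hard~\cite{GJ79}. We encode it through a sum of squares, in the spirit of the hardness proof for \textsc{Cluster Editing} on cographs~\cite{LLL25}.

We use the cross-composition theorem~\cite{BJK14} in the following form. Suppose that any $2^h$ packing instances with the same $m$ and $s$ can be turned, in polynomial time, into one instance of a parameterized problem that is positive exactly when one of them is. If its parameter is polynomial in $m+s+h$, then the problem has no polynomial kernel unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
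By Lemmas~\ref{lem:width} and~\ref{lem:obstructions}, only the composition remains. Set
\[
M=2ms^2+1\qquad\text{and}\qquad k=h+ms(m-1)M+ms^2 .
\]
We build a coloured graph $\Gamma$ out of classes of twins. \emph{Joining} two classes means adding all edges between them, and a class is \emph{large} if it has $2k+1$ vertices.

Take a complete binary tree of height $h$ with one packing instance at each leaf. All vertices created for a node of depth $i$ have level $i \bmod q$.
\begin{itemize}
\item Each node has a large $\kd t$-class, joined to that of its parent.
\item Each node has one $\kd x$-vertex and a large $\kd z$-class, both joined to its $\kd t$-class. It also has a $\kd y$-class joined to the $\kd z$-class. At the root, the $\kd y$-class is large and is joined to the $\kd x$-vertex. Elsewhere it is a single vertex, not adjacent to the $\kd x$-vertex.
\item At a leaf, each item $j$ has classes $P_j,U_j,V_j,R_j$ of kinds $\kd p,\kd u,\kd v,\kd r$, joined in this order as a path. Here $|P_j|=|R_j|=a_j$, and $U_j,V_j$ are large. Each $P_j$ is joined to the $\kd t$-class of the leaf.
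\item At a leaf, each bin $l$ has a $\kd b$-class $B_l$ of size $M$. It is joined to all the classes $P_j$ of the leaf and to a large $\kd g$-class of its own.
\end{itemize}
Let $G$ be the flip of the disjoint union of $\Gamma$ and $2k+1$ copies of $\Gamma_0$.

Suppose that the instance at some leaf has a solution. In $\Gamma$, turn on the switches on the path to this leaf, using $h$ edges. Delete the edges from each $P_j$ to the bins that do not contain item $j$, which makes $ms(m-1)M$ deletions. Join $P_j$ to $R_{j'}$ whenever $j$ and $j'$ are in the same bin, including $j=j'$, which adds $ms^2$ edges. Conditions (V1) and (V3)--(V6) hold by construction. For (V2), first build the individual items and bins. Combine them bin by bin at the chosen leaf, and all at once at the other leaves. Then add the switch and the $\kd t$-class of each node. So the new graph is valid. By the choice of $\beta$, all $k$ changes are edge additions in $G$. Hence $(G,k)$ is a positive instance of $\Sp$-\textsc{Completion}.

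Conversely, let $F$ be any $k$-edition of $G$ into $\Sp$. Some copy of $\Gamma_0$ is unaffected. By Lemma~\ref{lem:rigid}, applying to $\Gamma$ the pairs of $F$ inside it gives a valid graph. Fix an unaffected representative in each large class. The $\kd t$-representative of the root is selected. If that of an inner node is selected, then by (V4) the $\kd x\kd y$ pair of one of its two children is in $F$, and the representative of this child is selected. We thus reach a selected leaf, having accounted for $h$ pairs of $F$.

Consider the $ms$ vertices of kind $\kd p$ at this leaf. By (V5), applied with the $\kd g$-representatives, each keeps neighbours in at most one class $B_l$. This accounts for $(m-1)M$ pairs at each of them. At most $ms^2<M/2$ pairs of $F$ remain. Hence each of these vertices keeps more than half of some $B_l$, and we assign it to bin $l$. Any two vertices assigned to the same bin have a common $\kd b$-neighbour.

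Let $n_l$ be the number of vertices assigned to bin $l$. By (V6), each of them becomes adjacent to all of $R_j$ whenever $P_j$ has a vertex in that bin. This takes at least $n_l^2$ further pairs, and strictly more if some $P_j$ lies only partly in the bin. Since $\sum_ln_l=ms$, we have $\sum_ln_l^2\ge ms^2$, with equality only if every $n_l$ equals $s$. So no item is split and every bin has sum $s$. The instance at this leaf is positive.

The construction is therefore a cross-composition for both editing and completion. Complementation turns completion into deletion. It also preserves being split, having bounded clique-width and having finitely many obstructions, which gives the last statement.
\end{proof}

\section{Conclusion}

The decomposition analysis used for trivially perfect graphs extends to all hereditary $2$-wqo classes of bounded clique-width, and no rule specific to the class is needed. The same rule handles classes of bounded linear clique-width with finitely many obstructions. Theorem~\ref{thm:lower} shows that no such statement can be expected for bounded clique-width in general, even within split graphs.

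Three questions remain. Can the degree of the polynomial in Theorem~\ref{thm:wqo} be made independent of the class? Can $2$-wqo be weakened to ordinary well-quasi-ordering together with finitely many obstructions? Finally, our rule does not handle long holes. Is there a comparable theorem covering classes with infinitely many obstructions, such as $3$-leaf powers~\cite{BPP10} or, for completion, interval graphs~\cite{SBX26}?

\begin{thebibliography}{99}\small
\bibitem{ASS17} N.~R. Aravind, R.~B. Sandeep, N. Sivadasan. On polynomial kernelization of $\mathcal H$-free edge deletion. \emph{Algorithmica} 79, 2017.
\bibitem{AL15} A. Atminas, V. Lozin. Labelled induced subgraphs and well-quasi-ordering. \emph{Order} 32, 2015.
\bibitem{BPP10} S. Bessy, C. Paul, A. Perez. Polynomial kernels for 3-leaf power graph modification problems. \emph{Discrete Appl. Math.} 158, 2010.
\bibitem{BP13} S. Bessy, A. Perez. Polynomial kernels for Proper Interval Completion and related problems. \emph{Inform. and Comput.} 231, 2013.
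\bibitem{BFL16} H.~L. Bodlaender, F.~V. Fomin, D. Lokshtanov, E. Penninkx, S. Saurabh, D.~M. Thilikos. (Meta) Kernelization. \emph{J. ACM} 63, 2016.
\bibitem{BJK14} H.~L. Bodlaender, B.~M.~P. Jansen, S. Kratsch. Kernelization lower bounds by cross-composition. \emph{SIAM J. Discrete Math.} 28, 2014.
\bibitem{Cai96} L. Cai. Fixed-parameter tractability of graph modification problems for hereditary properties. \emph{Inform. Process. Lett.} 58, 1996.
\bibitem{CC15} L. Cai, Y. Cai. Incompressibility of $H$-free edge modification problems. \emph{Algorithmica} 71, 2015.
\bibitem{CDFG23} C. Crespelle, P.~G. Drange, F.~V. Fomin, P.~A. Golovach. A survey of parameterized algorithms and the complexity of edge modification. \emph{Comput. Sci. Rev.} 48, 2023.
\bibitem{CPT24} C. Crespelle, R. Pellerin, S. Thomass\'e. A quasi-quadratic vertex-kernel for Cograph Edge Editing. \emph{Discrete Appl. Math.}, 2024.
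\bibitem{DRT10} J. Daligault, M. Rao, S. Thomass\'e. Well-quasi-order of relabel functions. \emph{Order} 27, 2010.
\bibitem{Dam06} P. Damaschke. Parameterized enumeration, transversals, and imperfect phylogeny reconstruction. \emph{Theoret. Comput. Sci.} 351, 2006.
\bibitem{DDLS22} P.~G. Drange, M. Dregi, D. Lokshtanov, B.~D. Sullivan. On the threshold of intractability. \emph{J. Comput. System Sci.} 124, 2022.
\bibitem{DDS16} P.~G. Drange, M. Dregi, R.~B. Sandeep. Compressing bounded degree graphs. \emph{LATIN}, 2016.
\bibitem{DP18} P.~G. Drange, M. Pilipczuk. A polynomial kernel for Trivially Perfect Editing. \emph{Algorithmica} 80, 2018.
\bibitem{DP23} M. Dumas, A. Perez. An improved kernelization algorithm for Trivially Perfect Editing. \emph{IPEC}, 2023.
\bibitem{DPRT22} M. Dumas, A. Perez, M. Rocton, I. Todinca. Polynomial kernels for edge modification problems towards block and strictly chordal graphs. arXiv:2201.13140.
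\bibitem{DPT21} M. Dumas, A. Perez, I. Todinca. A cubic vertex-kernel for Trivially Perfect Editing. arXiv:2105.08549.
\bibitem{GHNOO19} R. Ganian, P. Hlin\v{e}n\'y, J. Ne\v{s}et\v{r}il, J. Obdr\v{z}\'alek, P. Ossona de Mendez. Shrub-depth: capturing height of dense graphs. \emph{Log. Methods Comput. Sci.} 15, 2019.
\bibitem{GJ79} M.~R. Garey, D.~S. Johnson. \emph{Computers and Intractability}. Freeman, 1979.
\bibitem{GGW07} J. Geelen, B. Gerards, G. Whittle. Excluding a planar graph from $\mathrm{GF}(q)$-representable matroids. \emph{J. Combin. Theory Ser. B} 97, 2007.
\bibitem{GHPP13} S. Guillemot, F. Havet, C. Paul, A. Perez. On the (non-)existence of polynomial kernels for $P_l$-free edge modification problems. \emph{Algorithmica} 65, 2013.
\bibitem{KLM09} M. Kami\'nski, V. Lozin, M. Milani\v{c}. Recent developments on graphs of bounded clique-width. \emph{Discrete Appl. Math.} 157, 2009.
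\bibitem{KW13} S. Kratsch, M. Wahlstr\"om. Two edge modification problems without polynomial kernels. \emph{Discrete Optim.} 10, 2013.
\bibitem{LLL25} M. Lafond, A. L\'opez S\'anchez, W. Luo. Cluster Editing on cographs and related classes. \emph{STACS}, 2025.
\bibitem{Lop25} A. Lopez. Labelled well quasi ordered classes of bounded linear clique-width. \emph{MFCS}, 2025.
\bibitem{MS22} D. Marx, R.~B. Sandeep. Incompressibility of $H$-free edge modification problems: towards a dichotomy. \emph{J. Comput. System Sci.} 125, 2022.
\bibitem{OS06} S. Oum, P. Seymour. Approximating clique-width and branch-width. \emph{J. Combin. Theory Ser. B} 96, 2006.
\bibitem{SBX26} Z. Sheng, T. Bai, M. Xiao. Polynomial kernels for Interval Completion. arXiv:2610.10319.
\bibitem{Sim90} I. Simon. Factorization forests of finite height. \emph{Theoret. Comput. Sci.} 72, 1990.
\end{thebibliography}

\end{document}
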